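\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\underline\delta}
\newcommand{\tU}{\widetilde U}
\newcommand{\tV}{\widetilde V}
\newcommand{\tr}{\widetilde\rho}
\newcommand{\tu}{\widetilde u}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\LL}{{L^2L^2}}
\DeclareMathOperator{\dv}{div}
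\DeclareMathOperator{\curl}{curl}

\title[Two viscous shocks without transverse periodicity]
{Long-time behavior toward two planar viscous shocks for the 3D barotropic
Navier--Stokes system without transverse periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the superposition of two weak planar viscous shocks is
asymptotically stable for the barotropic Navier--Stokes system in the whole
space $\R^3$. The initial perturbation only has to be small in $H^2(\R^3)$.
No $L^1$, negative Sobolev or spectral condition is imposed, and the flow
converges uniformly to the composite wave without any shift. More generally,
each transverse variable may range over a line or over a circle of arbitrarily
large length, with one bound on the shock strengths for all these domains.
Convergence then holds up to shifts that depend on time and on the transverse
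variables. The proof first bounds the transverse derivatives of the solution
by a duality argument, and then applies the method of $a$-contraction to
curved fronts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The density $\rho>0$ and the velocity $u\in\R^3$ of a viscous barotropic gas
obey
\begin{equation}\label{NS}
\begin{cases}
\pa_t\rho+\dv(\rho u)=0,\\
\pa_t(\rho u)+\dv(\rho u\otimes u)+\nabla p(\rho)=\cL u,
\qquad \cL:=\mu\Delta+(\mu+\lambda)\nabla\dv ,
\end{cases}
\end{equation}
where $p(\rho)=p_0\rho^\gamma$ with $p_0>0$, $\gamma>1$, and where $\mu>0$,
$2\mu+3\lambda\ge0$. We take $x=(x_1,x')\in\Omega:=\R\times\Sigma$. The
\emph{cross-section} $\Sigma$ is a product of two factors, each of which is
$\R$ or a circle $\R/L\mathbb Z$ with $L\ge1$. The main case is
$\Omega=\R^3$. We write $U=(\rho,\rho u)$ and $\nabla'=(\pa_2,\pa_3)$.

Let $(\rho_\pm,u_\pm e_1)$ be far-field states whose Riemann problem for the
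Euler system is solved by a 1-shock of speed $\sigma_1$ and a 2-shock of speed
$\sigma_2$, with middle state $(\rho_m,u_me_1)$. Thus
\begin{equation}\label{RH}
\sigma_i[\rho]=[\rho u_1],\qquad \sigma_i[\rho u_1]=[\rho u_1^2+p],\qquad
\rho_\pm<\rho_m,\qquad u_->u_m>u_+,
\end{equation}
the brackets denoting jumps across the $i$-th shock. The strengths are
\[
\delta_1=1-\rho_-/\rho_m,\qquad \delta_2=1-\rho_+/\rho_m,\qquad
\delta=\max(\delta_1,\delta_2),\qquad \ud=\min(\delta_1,\delta_2).
\]
Each shock has a viscous profile $\tU_i=(\tr_i,\tr_i\tu_ie_1)$, meaning that
$\tU_i(x_1-\sigma_it)$ solves \eqref{NS} and joins the two states of the
shock. We normalize it so that $\tr_i(0)$ is the mean of the two end
densities. The composite wave with initial distance $2\ell\ge0$ between the
shocks is
\begin{equation}\label{comp}
\tU(t,x_1)=\tU_1(\xi_1)+\tU_2(\xi_2)-U_m,\qquad
\xi_1=x_1-\sigma_1t+\ell,\quad \xi_2=x_1-\sigma_2t-\ell .
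\end{equation}

In one dimension, the stability of a single viscous shock goes back to
Matsumura--Nishihara \cite{MN} and Goodman \cite{G86}. Two shocks were treated
by Huang--Matsumura \cite{HM} and, with independent strengths, by
Han--Kang--Kim \cite{HKK}. On $\R\times\T^2$, $\T=\R/\mathbb Z$, Wang--Wang
\cite{WW} proved that one weak planar shock is stable under $H^2$
perturbations, up to a time-dependent shift. Kang--Lee \cite{KL} and T.~Wang
\cite{TW} obtained the corresponding result for two shocks, and Shi--Wang
\cite{SW} for a shock and a rarefaction. The periodicity enters these results
through a Poincar\'e inequality in $x'$.

In the whole space, a single planar shock is stable under localized
perturbations if an Evans function condition holds \cite{Z}; see \cite{HLZ}
for numerical evidence for this condition. Recently Huang--Xu \cite{HX} proved
unconditional stability, with decay rates, of one weak shock of the
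Navier--Stokes--Fourier system under perturbations that are small in
$H^3\cap\dot H^{-1}(\R^3)$. Yujie Wang \cite{YW} lowered this to
$H^2\cap\dot H^{-1}(\R^3)$. To our knowledge, two shocks have not been treated
in $\R^3$, and stability under general $H^2(\R^3)$ perturbations was not known
even for one shock.

Our main result removes the periodicity from the theorem of Kang and Lee
without adding any localization of the data.

\begin{theorem}\label{thm:main}
Let $(\rho_m,u_m)$ be given. There are constants $\delta_0,\e_0,c_0>0$,
independent of $\Sigma$, with the following property. Assume \eqref{RH},
$\delta\le\delta_0$, and
\begin{equation}\label{sep}
\iota:=\delta\,\ud^{-1/2}e^{-c_0\ud\ell}\le\e_0 .
\end{equation}
Then \eqref{NS} has a global planar solution $\bar U(t,x_1)$ with
$\bar U(0)=\tU(0)$, and $\|(\bar U-\tU)(t)\|_{H^4(\R)}\to0$ as $t\to\infty$.
Moreover, there is $\e_*=\e_*(\delta_1,\delta_2,\ell,\Sigma)>0$ such that every
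initial datum with
\[
\|U_0-\tU(0)\|_{H^2(\Omega)}\le\e_*
\]
generates a unique global solution with
$U-\bar U\in C([0,\infty);H^2(\Omega))$ and
$u-\bar u\in L^2_{\rm loc}([0,\infty);H^3(\Omega))$. It behaves as follows.
\begin{enumerate}
\item[(a)] If $\Omega=\R^3$, then
\[
\lim_{t\to\infty}\ \sup_{x\in\R^3}|U(t,x)-\tU(t,x_1)|=0 .
\]
\item[(b)] For every $\Sigma$ there are Lipschitz functions $X_1(t,x')$,
$X_2(t,x')$ such that
\begin{equation}\label{conv}
\lim_{t\to\infty}\sup_{x\in\Omega}
\big|U-\tU_1(\xi_1-X_1)-\tU_2(\xi_2-X_2)+U_m\big|=0,\qquad
\lim_{t\to\infty}\|(\pa_t,\nabla')X_i\|_{L^2\cap L^\infty(\Sigma)}=0 .
\end{equation}
\end{enumerate}
\end{theorem}

For mildly localized data the threshold is uniform and there is a decay rate.
Put
\[
\|f\|_{\dot H^{-1}}=\sup\Big\{\int_\Omega f\cdot z\,dx:\
z\in H^1(\Omega),\ \|\nabla z\|_{L^2}\le1\Big\}.
\]
On $\R^3$ this is at most $C\|f\|_{L^{6/5}}$.

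\begin{theorem}\label{thm:loc}
Assume \eqref{RH}, $\delta\le\delta_0$ and \eqref{sep}. If
$\|U_0-\tU(0)\|_{H^2\cap\dot H^{-1}(\Omega)}\le\e_0$, then the solution is
global and $\|(U-\bar U)(t)\|_{H^2(\Omega)}\to0$. If in addition
$\Omega=\R^3$, then
\[
\|(U-\bar U)(t)\|_{L^\infty(\R^3)}=o(t^{-1/2}).
\]
\end{theorem}

\begin{remark}
1. The two strengths are independent. Condition \eqref{sep} allows $\ell=0$
whenever $\delta^2\le\e_0^2\,\ud$, in particular for sufficiently weak shocks
of comparable strengths. Taking $\delta_0\le\e_0$, it holds for every pair of
strengths once $\ell\ge(2c_0\ud)^{-1}\log(1/\ud)$.

2. The proofs also apply to a single shock: delete one index and put
$\iota=0$, $\ud=\delta$. The choice $\Sigma=\R\times\T$ covers
two-dimensional flows in the whole plane.

3. By scaling, a torus of period $L$ corresponds to the unit torus with
viscosities $(\mu,\lambda)/L$. Hence on $\R\times\T^2$ our $\delta_0$ stays
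fixed when the viscosities tend to zero with a fixed ratio. The argument of
\cite[Section 4.5]{KL} needs $\delta_i\le C(2\mu+\lambda)$.

4. In \cite{KL} the $H^2$ threshold is independent of the strengths, and
\eqref{sep} is not required. We obtain a threshold independent of the
strengths only in Theorem \ref{thm:loc}. So for the unit torus and fixed
viscosities, our theorems do not contain that of \cite{KL}.
\end{remark}

\begin{remark}
The method of $a$-contraction with shifts is due to Kang and Vasseur; see
\cite{KV}, and \cite{KVW} for its use in the physical variables. On an
unbounded cross-section it is natural to let the shifts depend on $x'$, as in
the scalar results \cite{G89,KVW19}. For \eqref{NS} this produces error terms
linear in $\nabla'X_i$, for which the weighted relative entropy provides no
dissipation. We control them beforehand by the following observation. The
transverse derivatives $\nabla'U$ solve the linearized system, and their
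initial values are bounded in $\dot H^{-1}$ by the $L^2$ norm of the
perturbation. An $\dot H^{-1}$ estimate therefore bounds $\nabla'U$ in
$L^2_{t,x}$ for data that lie only in $H^2$. The equation for the shifts
transfers this bound to $\nabla'X_i$.

The $\dot H^{-1}$ estimate in Section \ref{sec:adj} uses the mechanism of
Huang--Xu \cite{HX}: a monotone weight as in \cite{G86}, a curl term in the
energy, and an effective momentum. We apply it to the adjoint system. There
the energy is local, and two moving curved fronts cause no difficulty.
Comparison with an exact planar solution also appears in \cite{CCVW}, in the
study of inviscid limits.
\end{remark}

Section \ref{sec:ref} normalizes the problem and restates the results.
Section \ref{sec:prop} reduces them to two a priori estimates. The first is
proved in Section \ref{sec:adj}, and the second in Sections \ref{sec:ent} and
\ref{sec:end}. The Appendix contains the higher order energy estimate.

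\section{Reformulation of the main results}\label{sec:ref}

Let $c_m=\sqrt{p'(\rho_m)}$ and replace $(t,x,\rho,u)$ by
$(c_mt,\,x-u_mte_1,\,\rho/\rho_m,\,(u-u_me_1)/c_m)$. This divides the
viscosities by $\rho_mc_m$, and lets us assume
\[
\rho_m=1,\qquad u_m=0,\qquad p(\rho)=\rho^\gamma/\gamma .
\]
Put $\beta=\mu+\lambda>0$, $\nu=2\mu+\lambda$, $s_1=-1$, $s_2=1$, and
$F(U)=\rho u\otimes u+p(\rho)\,\mathrm{Id}$. Constants $C,c$, and those
implicit in $O(\cdot)$, depend only on $\gamma,\mu,\lambda$. Constants $C_*,c_*$
may also depend on $\delta_1,\delta_2,\Sigma$. The symbol $\|\cdot\|$ is the
norm of $L^2(\Omega)$, or of $L^2(\Sigma)$ for functions of $x'$.

Along with $U$ we use $V=(q,u)$, $q=\log\rho$. Decorations correspond; for
instance $\tV$ is the state $\tU$ in these variables. The system becomes
\[
\cN(V):=\big(q_t+u\cdot\nabla q+\dv u,\ \
u_t+u\cdot\nabla u+e^{(\gamma-1)q}\nabla q-e^{-q}\cL u\big)=0 .
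\]
For $w=(\phi,\psi)$ define
\[
\cP_Vw=\big(\phi_t+u\cdot\nabla\phi+\dv\psi,\ \
\psi_t+u\cdot\nabla\psi+e^{(\gamma-1)q}\nabla\phi-e^{-q}\cL\psi\big).
\]
Subscripts $q$ and $u$ denote the two components of such a pair. If $V$ is a
solution and $V^\circ$ is any reference function, then $w=V-V^\circ$ satisfies
\begin{equation}\label{pert}
\begin{aligned}
\cP_Vw&=-\cN(V^\circ)-\mathcal Q,\\
\mathcal Q&=\big(\psi\cdot\nabla q^\circ,\ \ \psi\cdot\nabla u^\circ
+(e^{(\gamma-1)q}-e^{(\gamma-1)q^\circ})\nabla q^\circ
-(e^{-q}-e^{-q^\circ})\cL u^\circ\big).
\end{aligned}
\end{equation}

\subsection{Estimates on the profiles}
Define functions of $(t,x_1)$ by
\[
y_i=\frac{1-\tr_i(\xi_i)}{\delta_i}\in(0,1),\qquad
\omega_i=s_i\pa_1y_i,\qquad \Theta=\delta_1\omega_1+\delta_2\omega_2 .
\]

\begin{lemma}\label{lem:prof}
For small $\delta$ we have $\sigma_i=s_i+O(\delta_i)$ and
\begin{gather}
\omega_i=\frac{\gamma+1}{2\nu}\,\delta_i\,(1+O(\delta_i))\,y_i(1-y_i)
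\le C\delta_ie^{-c\delta_i|\xi_i|},\qquad
|\pa_1^j\omega_i|\le C\delta_i^j\omega_i\quad(j\le5),\label{om}\\
\pa_1\tV=-\sum_i\delta_i\omega_i\big((s_i,e_1)+O(\delta)\big),\qquad
|\pa_1^j\tV|\le C\delta\,\Theta\quad(2\le j\le5).\label{dV}
\end{gather}
There is $c_0>0$, which we use in \eqref{sep}, such that
\begin{equation}\label{int}
y_1y_2\le e^{-c_0\ud(t+\ell+|x_1|)} .
\end{equation}
The wave $\tU$ satisfies the mass equation exactly, and the momentum equation
with an additional force $\pa_1R\,e_1$, where
\begin{equation}\label{Rb}
\|R\|_{L^1(0,\infty;H^4(\R))}+\|R\|_{L^2(0,\infty;H^4(\R))}\le C\iota .
\end{equation}
\end{lemma}

\begin{proof}
Integrating the traveling wave equations from the middle state gives
\[
\tr_i\tu_i=\sigma_i(\tr_i-1),\qquad
\nu\sigma_i\tr_i^{-2}\tr_i'=g_i(\tr_i),\qquad
g_i(\rho):=p(\rho)-p(1)-\sigma_i^2(1-\rho^{-1}).
\]
By \eqref{RH}, $g_i(1)=g_i(1-\delta_i)=0$ and $s_i\sigma_i>0$. Hence
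$\sigma_i=s_i+O(\delta_i)$ and $g_i''=\gamma+1+O(\delta_i)$. Factoring out the
two zeros of $g_i$, we get $\pa_1y_i=s_i\delta_iy_i(1-y_i)k_i(\delta_iy_i)$,
where $k_i=\frac{\gamma+1}{2\nu}+O(\delta_i)$ has derivatives bounded
uniformly in $\delta_i$. Since $y_i=\frac12$ at $\xi_i=0$, this proves
\eqref{om}, and also $y_i\le\min(1,e^{c\delta_is_i\xi_i})$. As
$|\sigma_i|\ge\frac12$,
\[
\max(\xi_1,0)+\max(-\xi_2,0)\ge\max(t+2\ell,|x_1|),
\]
which gives \eqref{int}. Formula \eqref{dV} follows from
$\tU=(1,0)-\sum_i\delta_iy_i(1,\sigma_ie_1)$.

Finally, with $\tu$ the velocity of $\tU$,
\[
R=\big[F_{11}(\tU)-F_{11}(\tU_1)-F_{11}(\tU_2)+F_{11}(U_m)\big]
-\nu\pa_1\big[\tu\cdot e_1-\tu_1-\tu_2\big].
\]
Both brackets are smooth functions of $(\delta_1y_1,\delta_2y_2)$ vanishing on
the two axes, and $|\pa_1^jy_i|\le Cy_i$. So
$|\pa_1^jR|\le C\delta_1\delta_2y_1y_2$ for $j\le4$. Now \eqref{Rb} follows
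from \eqref{int} and $\delta_1\delta_2\ud^{-3/2}=\delta\,\ud^{-1/2}$.
\end{proof}

\subsection{Restatement of the results}
The next theorem implies Theorems \ref{thm:main} and \ref{thm:loc}: take
$\bar V_0=\tV(0)$, and note that small differences in $U$ and in $V$ have
equivalent Sobolev norms. It also allows a planar perturbation, which has
infinite energy in $\R^3$. The norms of a planar function in (i) are those of
$\R\times\T^2$.

\begin{theorem}\label{thm}
There are $\delta_0,\e_0>0$, depending only on $\gamma,\mu,\lambda$, such that
the following holds for $\delta\le\delta_0$ and $\iota\le\e_0$.
\begin{enumerate}
\item[(i)] Every planar datum with
$\|\bar V_0-\tV(0)\|_{H^4}+\|\bar U_0-\tU(0)\|_{\dot H^{-1}}\le\e_0$ generates
a global planar solution $\bar V=\tV+r$. The norm of $r$ in
$(L^2\cap L^\infty)(0,\infty;H^4(\R))$ is at most $C\e_0$, and
$\|r(t)\|_{H^4}\to0$.
\end{enumerate}
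Fix such a solution $\bar V$ and a cross-section $\Sigma$.
\begin{enumerate}
\item[(ii)] If
$\|V_0-\bar V_0\|_{H^2(\Omega)}+\|U_0-\bar U_0\|_{\dot H^{-1}(\Omega)}\le\e_0$,
then the solution is global, $V-\bar V\in L^2(0,\infty;H^2)$, and
$\|(V-\bar V)(t)\|_{H^2}\to0$. If $\Sigma=\R^2$, then also
$\|(V-\bar V)(t)\|_{L^\infty}=o(t^{-1/2})$.
\item[(iii)] There is $\e_*=\e_*(\bar V,\Sigma)>0$ such that, if
$\|V_0-\bar V_0\|_{H^2(\Omega)}\le\e_*$, then the solution is global and
\eqref{conv} holds for some Lipschitz shifts. If $\Sigma=\R^2$, then
$\|(V-\bar V)(t)\|_{L^\infty}\to0$.
\end{enumerate}
\end{theorem}

\section{Main propositions for the proof of Theorem \ref{thm}}\label{sec:prop}

\subsection{Local existence}
Space-time norms are taken over a time interval $I=[t_0,T]$. For
$w=(\phi,\psi)$ and $g=(g_q,g_u)$ let
\[
\|w\|_{S^k}=\|w\|_{L^\infty H^k}+\|\nabla\phi\|_{L^2H^{k-1}}
+\|\nabla\psi\|_{L^2H^k},\qquad
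\|g\|_{N^k}=\|g_q\|_{L^2H^k}+\|g_u\|_{L^2H^{k-1}} .
\]
Since all periods are at least $1$, the constants in the Sobolev embeddings
and product estimates on $\Omega$ do not depend on $\Sigma$. We work in two
settings.
\begin{itemize}
\item[(A)] $k=4$, $\Sigma=\T^2$, $V^\circ=\tV$.
\item[(B)] $k=2$, $\Sigma$ is arbitrary, and $V^\circ=\bar V=\tV+r$ is a planar
solution with $r\in C([0,\infty);H^4(\R))$ bounded.
\end{itemize}
We use the classical local theory in the following form; see \cite{MNi,Va},
and \cite[Proposition 3.1]{KL} for $\Sigma=\T^2$. Its proof, by linearization
and energy estimates, is the same for all $\Sigma$.

\begin{proposition}\label{prop:loc}
In either setting, a datum with $(V-V^\circ)(t_0)\in H^k$ generates a unique
solution on some interval $I=[t_0,T]$ with $V-V^\circ\in C(I;H^k)$ and
$\|V-V^\circ\|_{S^k}<\infty$. It can be continued as long as
$\|V-V^\circ\|_{H^k}$ stays bounded.
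\end{proposition}

\subsection{Construction of the shifts}
Let $V$ be a solution in setting (B) on $I$, with $t_0\ge1$. Fix a smooth
nondecreasing $\chi$ with $\chi=0$ on $(-\infty,-\frac14]$ and $\chi=1$ on
$[\frac14,\infty)$. Put $\chi_2=\chi(x_1/t)$ and $\chi_1=1-\chi_2$. Given
$X_i(t,x')$, we displace the whole planar solution:
\[
\Xi=\chi_1X_1+\chi_2X_2,\qquad f^\Xi(t,x):=f(t,x_1-\Xi(t,x)),\qquad
\hat V=\bar V^\Xi,\qquad w=(\phi,\psi)=V-\hat V .
\]
Let $\Pi$ be the orthogonal projection of $L^2(\Sigma)$ onto the spectral
subspace $\{-\Delta_{x'}\le1\}$. On its range,
\begin{equation}\label{bern}
\|\nabla'^jf\|_{L^2\cap L^\infty(\Sigma)}\le C_j\|f\|\qquad(j\ge0).
\end{equation}
The shifts are defined by
\begin{equation}\label{X}
\pa_tX_i=(\gamma+1)\Pi\cA_i,\qquad
\cA_i(t,x'):=\int_\R\omega_i^\Xi\,\psi_1\,dx_1,\qquad X_i(t_0)=0 .
\end{equation}
This is an ordinary differential equation for $X=(X_1,X_2)$ in
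$(\Pi L^2(\Sigma))^2$. For $X=0$ we have $\cA_i\in C(I;L^2(\Sigma))$. For fixed
$(t,x')$, $\cA_i$ is a locally Lipschitz function of $X(t,x')\in\R^2$,
uniformly in $(t,x')$, because $u,\bar u,\pa_1\bar u$ are bounded and
$\omega_i,\pa_1\omega_i$ decay exponentially. By \eqref{bern} and Picard's
theorem, \eqref{X} has a unique $C^1$ solution, which exists as long as it
stays bounded. Set
\[
\cX(t)=\|\pa_tX\|+\|\nabla'X\|+t^{-1}\|X\|,\qquad
\cM=\|w\|_{S^2}+\|(\Theta^\Xi)^{1/2}w\|_\LL+\|\cX\|_{L^2\cap L^\infty(I)} .
\]

\subsection{The a priori estimates}

\begin{proposition}\label{prop:A}
There is $\e_1=\e_1(\gamma,\mu,\lambda)>0$ with the following property. Let
$\delta\le\e_1$, and in setting {\rm(B)} let
$\|r\|_{L^2H^4\cap L^\infty H^4}\le\e_1$. If $V$ is a solution on $[0,T]$ and
$w=V-V^\circ$ satisfies $\|w\|_{S^k}+\|w\|_\LL\le\e_1$, then
\[
\|w\|_{S^k}+\|w\|_\LL+\|\cP_Vw\|_{N^k}
\le C\big(\|w(0)\|_{H^k}+\|(U-U^\circ)(0)\|_{\dot H^{-1}}+\iota^\circ\big),
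\]
where $\iota^\circ=\iota$ in setting {\rm(A)} and $\iota^\circ=0$ in setting
{\rm(B)}.
\end{proposition}

\begin{proposition}\label{prop:B}
Let $\delta\le\delta_0(\gamma,\mu,\lambda)$, and let $\bar V$ be as in Theorem
\ref{thm}{\rm(i)}. There are $\e_2>0$, $T_0\ge1$ and $C_*$ such that, whenever
$T\ge t_0\ge T_0$, and $V$ and $X$ exist on $[t_0,T]$ with $\cM\le\e_2$,
\[
\cM+\|\cP_Vw\|_{N^2}\le C_*\|(V-\bar V)(t_0)\|_{H^2}.
\]
\end{proposition}

\subsection{Global existence and long-time behavior}
We deduce Theorem \ref{thm} from these propositions and from Lemma
\ref{lem:en} below.

\smallskip\noindent\emph{Step 1: parts {\rm(i)} and {\rm(ii)}, except for the
rate.} For small $\e_0$, Propositions \ref{prop:loc} and \ref{prop:A} and a
continuity argument give a global solution, first in setting (A) and then in
setting (B). The bound of Proposition \ref{prop:A} holds on $[0,\infty)$. In
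(A), planar data give planar solutions by uniqueness. Since
$w\in L^2(0,\infty;H^k)$, there are $t_n\to\infty$ with
$\|w(t_n)\|_{H^k}\to0$. Estimate \eqref{E2} on $[t_n,\infty)$ then shows that
$\|w(t)\|_{H^k}\to0$.

\smallskip\noindent\emph{Step 2: existence in {\rm(iii)}.} On a time interval
of length at most one, \eqref{pert} gives
$\|\cP_V(V-\bar V)\|_{N^2}\le C\e_1\|V-\bar V\|_{S^2}$ as long as
$\|V-\bar V\|_{S^2}\le\e_1$. By \eqref{E2}, $\|V-\bar V\|_{S^2}$ is then at most
$C$ times the initial $H^2$ norm. So for small $\e_*$ the solution reaches the
time $T_0$, and $\|(V-\bar V)(T_0)\|_{H^2}\le C^{T_0+1}\e_*$.

Now let $t_0\ge T_0$ be any time at which $d:=\|(V-\bar V)(t_0)\|_{H^2}$ is
below a small constant, independent of $t_0$. For $T=t_0$ we have $\cM\le Cd$.
As long as $\cM\le\e_2$, we have $\|X\|\le\e_2t$ and
$\|\hat V-\bar V\|_{H^2}\le C\|X\|$, because
$\hat V-\bar V=-\Xi\int_0^1(\pa_1\bar V)^{s\Xi}ds$. Thus $V$ and $X$ can be
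continued. Proposition \ref{prop:B} and continuity show that they are global
and that
\begin{equation}\label{glob}
\cM+\|\cP_Vw\|_{N^2}\le C_*d\qquad\text{on }[t_0,\infty).
\end{equation}
For (iii) we take $t_0=T_0$ and put $X=0$ for $t\le T_0$.

\smallskip\noindent\emph{Step 3: proof of \eqref{conv}.} By \eqref{glob} and
the form of $\cP_V$, both $\nabla w$ and $\pa_t\nabla w$ lie in $\LL$. Hence
$\|\nabla w(t)\|\to0$, and
\[
\int_\Sigma\sup_{x_1}|w|^2\,dx'\le2\|w\|\,\|\pa_1w\|\to0 .
\]
Since $w$ is bounded in $H^2\subset C^{1/2}$, this gives
$\|w(t)\|_{L^\infty}\to0$. By \eqref{X} it also gives $\|\pa_tX\|\to0$. Both
$\nabla'X$ and $\pa_t\nabla'X$ lie in $\LL$, so $\|\nabla'X\|\to0$. With
\eqref{bern} we obtain the second limit in \eqref{conv}. As $r\to0$ uniformly,
$\|U-\tU^\Xi\|_{L^\infty}\to0$. Finally, $\Xi=X_i$ where $s_ix_1\ge t/4$.
Elsewhere $s_i(\xi_i-\Xi)$ and $s_i(\xi_i-X_i)$ are at most $-t/8$, because
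$|X|\le C\e_2t\le t/8$. There both values of $\tU_i$ tend to $U_m$ uniformly.
This proves the first limit.

\smallskip\noindent\emph{Step 4: the whole space.} Let $\Sigma=\R^2$, and let
$Y(t,k)$ be the Fourier transform of $X$ in $x'$. By \eqref{glob},
$Y(\cdot,k)\in H^1(t_0,\infty)$ for almost every $k$. Therefore
$|k||Y(t,k)|^2\le\int_t^\infty(|k|^2|Y|^2+|\pa_tY|^2)\,ds$. Since $Y$ is
supported in $|k|\le1$,
\[
\|X(t)\|_{L^\infty}^2\le C\int_{|k|\le1}\frac{dk}{|k|}\int|k||Y(t,k)|^2dk
\le C\int_t^\infty\cX^2\,ds .
\]
So the shifts tend to zero uniformly, which completes (iii). We have also shown
that
\[
\|(V-\bar V)(t)\|_{L^\infty}\le C_*\|(V-\bar V)(t_0)\|_{H^2}\qquad(t\ge t_0).
\]
In case (ii) this applies to every large $t_0$, by Step 1. Averaging its square
over $t_0\in[t/2,t]$ gives
\[
t\,\|(V-\bar V)(t)\|_{L^\infty}^2\le C_*\int_{t/2}^t\|V-\bar V\|_{H^2}^2\,ds\to0 .
\]
This proves Theorem \ref{thm}. \qed

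\subsection{Useful estimates}

\begin{lemma}[{\cite[Lemma 2.9]{KV}}]\label{lem:poin}
If $f:(0,1)\to\R$ satisfies $\int_0^1y(1-y)|f'|^2dy<\infty$, then
\[
\int_0^1f^2dy\le\Big(\int_0^1f\,dy\Big)^2+\frac12\int_0^1y(1-y)|f'|^2dy .
\]
\end{lemma}

The next lemma is an energy estimate of Matsumura--Nishida type \cite{MNi}. It
is proved in the Appendix.

\begin{lemma}\label{lem:en}
Let $k\in\{1,2,4\}$ and $k'=\max(k,2)$. Suppose $V=V^a+V^b$ with
$\|V^a\|_{L^\infty W^{k',\infty}}+\|V^b\|_{S^{k'}}\le\e$, where $\e$ is small in
terms of $\gamma,\mu,\lambda$. If $w=(\phi,\psi)\in C(I;H^k)$,
$\|w\|_{S^k}<\infty$ and $\cP_Vw=g$, then
\begin{align}
\|w\|_{S^k}&\le C\big(\|w(t_0)\|_{H^k}+\|w\|_{L^\infty L^2}
+\|\nabla\psi\|_\LL+\|g\|_{N^k}\big),\label{E1}\\
\|w\|_{S^k}^2&\le C\big(\|w(t_0)\|_{H^k}^2+\|g\|_{N^k}^2
+\|g\|_{N^k}\|w\|_\LL+\e^2\|w\|_\LL^2\big).\label{E2}
\end{align}
\end{lemma}

Call a function $\Xi$ on $I\times\Omega$ \emph{admissible} if $\Xi$,
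$\pa_t\Xi$ and each of their spatial derivatives are continuous and bounded,
and $|\nabla_{t,x}\Xi|\le\ud$. From now on $y_i,\omega_i,\Theta$ stand for
$y_i^\Xi,\omega_i^\Xi,\Theta^\Xi$. We write $be_1=\tu^\Xi$ and
$K=p'(\tr^{\,\Xi})$ for the velocity and the squared sound speed of $\tU^\Xi$.
With $D=\pa_t+b\pa_1$, Lemma \ref{lem:prof} and the chain rule give
\begin{gather}
\pa_ty_i=-\omega_i(1+O(\delta_i)),\qquad
\nabla y_i=\omega_i(s_ie_1+O(\delta_i)),\qquad
\omega_i^2\le C\delta_i\omega_i,\label{dy}\\
\nabla b=-\Theta(e_1+O(\delta)),\qquad
Db=\sum_i\delta_i\omega_i(s_i+O(\delta)),\qquad
DK=\Theta(\gamma-1+O(\delta)),\label{db}
\end{gather}
and $|\nabla K|\le C\Theta$. Since $|\tV^\Xi|\le C(\delta_1y_1+\delta_2y_2)$
and $\omega_i\le C\delta_iy_i$, estimate \eqref{int} gives
\begin{equation}\label{cross}
|\tV^\Xi|\,\omega_i\le C\delta_i\omega_i+Cm(t),\qquad
m(t):=\delta_1\delta_2e^{-c_0\ud t},\qquad \int_0^\infty m\,dt\le C\delta .
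\end{equation}

\section{Estimates on the adjoint system}\label{sec:adj}

In this section $\Xi$ is any admissible function and $\delta$ is small in
terms of $\gamma,\mu,\lambda$.

\subsection{A gradient estimate}
Given $f=(f_q,f_u)\in C_c^\infty((t_0,T)\times\Omega)$, let $z=(\zeta,\eta)$
solve
\begin{equation}\label{adj}
\begin{cases}
\zeta_t+K\dv\eta-b^2\pa_1\eta_1+\beta\Delta\zeta=f_q,\\
\eta_t+\nabla\zeta+b\,\pa_1\eta+b\nabla\eta_1+\mu\Delta\eta=f_u,
\end{cases}
\qquad z(T)=0 .
\end{equation}
Backward in time, these are heat equations coupled by first order terms. So
there is a unique solution, and it lies in $C^1(I;H^j)$ for every $j$.

\begin{lemma}\label{lem:adj}
We have
$\|\nabla z\|_{L^\infty L^2}+\|\nabla^2z\|_\LL+\|\Theta^{1/2}\nabla z\|_\LL
\le C\|f\|_\LL$.
\end{lemma}

\begin{proof}
Let $\theta=\dv\eta$ and $P=\nabla\zeta+b\nabla\eta_1$. The index $\alpha$ runs
over $\{2,3\}$, and a prime on a vector denotes its last two components.
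Define
\[
E=\tfrac12\big(|P|^2+K\theta^2\big)+\tfrac12\big(|P'|^2+K|\nabla'\eta|^2\big)
+\tfrac12|\curl\eta|^2,\qquad
J=K\theta P+K\sum_\alpha P_\alpha\pa_\alpha\eta .
\]
The quantities $\theta$, $\nabla'\eta$, $\curl\eta$ determine $\nabla\eta$
pointwise, so $E$ is comparable to $|\nabla z|^2$. We use the weight
$a=1-\kappa(y_1+y_2)$. Here $\kappa=\kappa(\gamma,\mu,\lambda)$ is small, and
$\delta\le\kappa^3$.

\smallskip\noindent$\bullet$ \emph{The first order terms.} For the moment, omit
$f$ and the Laplacians from \eqref{adj}. Then $D\eta=-P$ and
$D\zeta+bD\eta_1=-K\theta$. Using $D\nabla=\nabla D-\nabla b\,\pa_1$ we find
\[
DP=\nabla(D\zeta+bD\eta_1)-\nabla b\,(D\eta_1+P_1)+(Db)\nabla\eta_1 .
\]
Hence
\begin{equation}\label{sys}
\begin{gathered}
DP+\nabla(K\theta)=(Db)\nabla\eta_1,\qquad
D\pa_j\eta+\pa_jP=-\pa_jb\,\pa_1\eta,\\
\pa_jP_l-\pa_lP_j=\pa_jb\,\pa_l\eta_1-\pa_lb\,\pa_j\eta_1 .
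\end{gathered}
\end{equation}
In particular $D\theta+\dv P=-\nabla b\cdot\pa_1\eta$, and the three
expressions
\[
DP_\alpha+K\dv\pa_\alpha\eta,\qquad D\pa_\alpha\eta+\nabla P_\alpha,\qquad
D\curl\eta
\]
are $O(\Theta|\nabla z|)$. It follows that $\pa_tE+\dv(bEe_1+J)=\mathcal S$,
where
\begin{align*}
\mathcal S={}&(\pa_1b)E+\tfrac12(DK)\theta^2-K\theta\,\nabla b\cdot\pa_1\eta
+(Db)P\cdot\nabla\eta_1\\
&+O\big(\Theta|\nabla z|\,(|P'|+|\nabla'\eta|+|\curl\eta|)\big).
\end{align*}
Put $N_i=(P_1-s_i\theta)^2+|P'|^2+|\nabla'\eta|^2+|\curl\eta|^2$. Then
\[
P=s_i\theta e_1+O(N_i^{1/2}),\qquad
\nabla\eta=\theta\,e_1\otimes e_1+O(N_i^{1/2}),\qquad
|\nabla z|^2\le C(\theta^2+N_i).
\]
Insert this and \eqref{db} into $\mathcal S$. The four displayed terms give
$\delta_i\omega_i\theta^2$ the coefficient
$-1+\frac{\gamma-1}2+1+1=\frac{\gamma+1}2>1$, up to $O(\delta)$. By Young's
inequality,
\begin{equation}\label{S}
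a\mathcal S\ge\sum_i\delta_i\omega_i\big(\tfrac12\theta^2-CN_i\big).
\end{equation}

\smallskip\noindent$\bullet$ \emph{The weight.} When $K=1$,
\[
2(E-s_iJ_1)=(P_1-s_i\theta)^2+|P'|^2+|P'-s_i\nabla'\eta_1|^2
+|\nabla'\eta'|^2+|\curl\eta|^2\ge\tfrac13N_i .
\]
Since $|b|+|K-1|\le C|\tV^\Xi|$, estimates \eqref{dy} and \eqref{cross} give
\begin{equation}\label{wt}
a_tE+\nabla a\cdot(bEe_1+J)\ge\frac\kappa6\sum_i\omega_iN_i
-C\big(\kappa\Theta+m(t)\big)|\nabla z|^2 .
\end{equation}
For small $\kappa$ and $\delta\le\kappa^3$, the right sides of \eqref{S} and
\eqref{wt} add up to at least $(c\,\Theta-Cm)|\nabla z|^2$, with $c$
independent of $\kappa$.

\smallskip\noindent$\bullet$ \emph{Diffusion and forcing.} Write
$aE=\frac12\mathsf M\nabla z\cdot\nabla z$, where the symmetric matrix
$\mathsf M$ is a smooth function of $(a,b,K)$. Let
$\mathsf B=\mathrm{diag}(\beta,\mu,\mu,\mu)$. The omitted terms add
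$f-\mathsf B\Delta z$ to $z_t$, so they add
$\mathsf M\nabla z\cdot\nabla(f-\mathsf B\Delta z)$ to $\pa_t(aE)$. The value
$\mathsf M_0$ of $\mathsf M$ at $(1,0,1)$ is positive definite and does not
couple $\nabla\zeta$ with $\nabla\eta$. Moreover
$|\mathsf M-\mathsf M_0|\le C\kappa$ and
$|\nabla\mathsf M|\le C\kappa(\omega_1+\omega_2)\le C\kappa\Theta^{1/2}$. One
integration by parts therefore yields
\[
\int_\Omega\mathsf M\nabla z\cdot\nabla(f-\mathsf B\Delta z)
\ge c\|\nabla^2z\|^2-C\kappa\|\Theta^{1/2}\nabla z\|^2-C\|f\|^2 .
\]
Altogether, for small $\kappa$,
\[
\frac d{dt}\int_\Omega aE\ge
c\big(\|\nabla^2z\|^2+\|\Theta^{1/2}\nabla z\|^2\big)
-Cm(t)\int_\Omega aE-C\|f\|^2 .
\]
Gr\"onwall's inequality, backward from $T$, finishes the proof.
\end{proof}

\subsection{The linearized system}
For a matrix field $G$ put
\[
[G]=\sup\Big\{\Big|\iint_{I\times\Omega}G:\Gamma\Big|:\
\|\Gamma\|_{L^\infty L^2}+\|\nabla\Gamma\|_\LL\le1\Big\}\le\|G\|_{L^1L^2}.
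\]

\begin{lemma}\label{lem:dual}
Let $v,G\in\LL$, and let $W=(\varrho,n)\in C(I;H^1)$ solve
\begin{equation}\label{lin}
\varrho_t+\dv n=0,\qquad n_t+\dv\big(F'(\tU^\Xi)W\big)=\cL(n+v)+\dv G .
\end{equation}
Then
\[
\|W\|_\LL\le C\big(\|W(t_0)\|_{\dot H^{-1}}+\|\varrho(t_0)\|
+\|\nabla\varrho\|_\LL+\|v\|_\LL+[G]\big).
\]
\end{lemma}

\begin{proof}
We have
$F'(\tU^\Xi)W=b(e_1\otimes n+n\otimes e_1)-b^2\varrho\,e_1\otimes e_1
+K\varrho\,\mathrm{Id}$. Put $n^*=n+\beta\nabla\varrho$ and
$W^*=(\varrho,n^*)$. Then $\varrho_t+\dv n^*=\beta\Delta\varrho$ and
\[
n^*_t+\dv\big(F'(\tU^\Xi)W^*\big)-\mu\Delta n^*
=-\mu\beta\nabla\Delta\varrho
+\beta\dv\big(b(e_1\otimes\nabla\varrho+\nabla\varrho\otimes e_1)\big)
+\cL v+\dv G .
\]
Testing with the solution of \eqref{adj} gives
\[
\iint W^*\cdot f=-\int_\Omega(W^*\cdot z)(t_0)
+\iint\Big(\mu\beta\nabla\varrho\cdot\Delta\eta
+\beta b\nabla\varrho\cdot(\nabla\eta_1+\pa_1\eta)
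-v\cdot\cL\eta+G:\nabla\eta\Big).
\]
The first term on the right is at most
$(\|W(t_0)\|_{\dot H^{-1}}+C\|\varrho(t_0)\|)\|\nabla z(t_0)\|$. In the term
with $b$ we move the derivative off $\varrho$, and use $|b|\le C\delta$ and
$|\nabla b|\le C\delta\,\Theta^{1/2}$. By Lemma \ref{lem:adj} this term is at
most $C\delta\|\varrho\|_\LL\|f\|_\LL$. The other terms are bounded directly
by Lemma \ref{lem:adj}. Take the supremum over $\|f\|_\LL\le1$, use
$|W|\le|W^*|+\beta|\nabla\varrho|$, and absorb $C\delta\|\varrho\|_\LL$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:A}}
Put $\mathsf A=\|w\|_\LL$ and $\mathsf S=\|w\|_{S^k}$, and let $d$ be the sum
in parentheses in the statement. In both settings
$\|V^\circ\|_{L^\infty W^{k+1,\infty}}\le C\e_1$. In (A) we have
$\cN(V^\circ)=(0,\tr^{-1}\pa_1R\,e_1)$. In (B) we have $\cN(V^\circ)=0$, and
$R$ is to be read as $0$. By \eqref{pert} and \eqref{Rb},
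\[
\|\cP_Vw\|_{N^k}\le C\e_1(\mathsf A+\mathsf S)+Cd .
\]
So \eqref{E2} gives
\begin{equation}\label{SA}
\mathsf S^2\le C\big(d^2+d\,\mathsf A+\e_1(\mathsf A+\mathsf S)^2\big).
\end{equation}
The difference $W=U-U^\circ$ is pointwise comparable to $w$. It solves
\eqref{lin} with $\Xi=0$ and
\[
v=\psi-n,\qquad G=-\big(F(U)-F(U^\circ)-F'(\tU)W\big)-R\,e_1\otimes e_1 .
\]
Since $\psi=(n-\varrho u^\circ)/\rho$, we have $|v|\le C\e_1|w|$. Also
$|\nabla\varrho|\le C|\nabla\phi|+C\e_1|\phi|$ and
\[
[G]\le C\big(\|w\|_{L^2L^\infty}+\|V^\circ-\tV\|_{L^2L^\infty}\big)\mathsf A
+\|R\|_{L^1L^2}\le C\e_1\mathsf A+Cd .
\]
For small $\e_1$, Lemma \ref{lem:dual} gives $\mathsf A\le C(d+\mathsf S)$.
Together with \eqref{SA} this yields $\mathsf A+\mathsf S\le Cd$. \qed

\section{Estimates on the weighted relative entropy with curved shifts}
\label{sec:ent}

We now assume the hypotheses of Proposition \ref{prop:B}. Put
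\[
d=\|w(t_0)\|_{H^2}\le\cM,\qquad h(t)=\|r(t)\|_{H^4(\R)}+t^{-1}.
\]
The constants $C_*$ below do not depend on $\e_2$, $t_0$ or $T$. We choose
$\e_2$ so small that $C_*\e_2\le\ud$ for each of them. Then we choose $T_0$ so
that $\|h\|_{L^2\cap L^\infty(T_0,\infty)}\le\e_2$, which is possible by
Theorem \ref{thm}(i).

\subsection{The displaced planar solution}
The derivatives of $\chi_i$ are $O(1/t)$. By \eqref{bern} there is a function
$\Lambda(t,x')$ with
\begin{equation}\label{Xi}
|\nabla^j\nabla_{t,x}\Xi|\le\Lambda\quad(0\le j\le3),\qquad
\|\Lambda(t)\|_{L^2\cap L^\infty(\Sigma)}\le C\cX(t)\le C\e_2 .
\end{equation}
So $\Xi$ is admissible. For fixed $(t,x')$, the map $x_1\mapsto x_1-\Xi$ is a
diffeomorphism with derivative $1+O(\e_2)$. As in Step 3 above, $\Xi=X_i$ for
$s_ix_1\ge t/4$, and $s_i(\xi_i-\Xi)\le-t/8$ otherwise. Hence, for each
$(t,x')$,
\begin{equation}\label{far}
\|\omega_i\|_{L^1\cap L^\infty(\{x_1:\ s_ix_1\le t/4\})}+m(t)
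\le C_*e^{-c_*t}\le C_*h^2 .
\end{equation}
By \eqref{dV} and \eqref{Xi},
\begin{equation}\label{hV}
|\hat V-\tV^\Xi|\le Ch,\qquad |\nabla^2b|\le C\delta\,\Theta,\qquad
|\nabla^j\hat V|\le C(\Theta+h)\quad(1\le j\le3).
\end{equation}
Thus Lemma \ref{lem:en} applies to $V=\hat V+w$ for $k=1,2$, with
$\e=C\delta$.

\begin{lemma}\label{lem:res}
The residual $\cR=\cN(\hat V)$ satisfies
$\|\cR_q\|_{H^2}+\|\cR_u\|_{H^1}\le C\cX$ and
\[
\cR=\sum_i\delta_i\omega_i\,\pa_tX_i\big((s_i,e_1)+O(\delta)\big)+\cR^1+\cR^2,
\]
where $|\cR^1|\le C\Theta(|\nabla'X|+|\nabla'^2X|)$ and $\|\cR^2\|\le C_*h\cX$.
\end{lemma}

\begin{proof}
Since $\cN(\bar V)=0$, the chain rule gives
$\cR=-\Xi_t(\pa_1\bar V)^\Xi+\cR^\flat$. Here $\cR^\flat$ is a sum of terms
$\pa_j\Xi\,(\pa_1\bar V)^\Xi$ and, in the velocity component only,
$\pa_j\Xi\,(\pa_1^2\bar u)^\Xi$ and $\pa_j\pa_l\Xi\,(\pa_1\bar u)^\Xi$. Their
coefficients are smooth functions of $(\hat V,\nabla\Xi)$. For planar $f$ we
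have $\|\Lambda f^\Xi\|\le C\cX\|f\|_{L^2(\R)}$. As $\pa_1\bar V$ is bounded
in $H^3(\R)$, the first bound follows.

Next write $\bar V=\tV+r$ and use \eqref{dV}. Let $\cR^2$ collect the terms
containing derivatives of $r$, and the errors made when a derivative of $\Xi$
that multiplies $\omega_i$ is replaced by the same derivative of $X_i$. The
former have norm at most $Ch\cX$. The latter have norm at most $C_*h\cX$ by
\eqref{far}. What remains has the stated form.
\end{proof}

\subsection{Transverse derivatives}

\begin{lemma}\label{lem:tr}
We have $\|\nabla'V\|_\LL\le Cd$.
\end{lemma}

\begin{proof}
Fix $\alpha\in\{2,3\}$. Let $Z=\pa_\alpha V=\pa_\alpha(V-\bar V)$,
$\mathsf A=\|Z\|_\LL$ and $\mathsf S=\|Z\|_{S^1}$; both norms are finite.
Differentiating $\cN(V)=0$ gives $\cP_VZ=g$ with
\[
g=-\big(Z_u\cdot\nabla q,\ \ Z_u\cdot\nabla u
+(\gamma-1)e^{(\gamma-1)q}Z_q\nabla q+e^{-q}Z_q\cL u\big).
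\]
Insert $V=\hat V+w$ and use \eqref{hV} and the Sobolev embeddings:
\[
\|g_q\|_{H^1}+\|g_u\|\le C\delta\|Z\|_{H^1}
+C\|Z_u\|_{H^2}\|\nabla\phi\|_{H^1}
+C\|Z\|_{H^1}\big(\|\nabla\phi\|_{H^1}+\|\nabla\psi\|_{H^2}\big).
\]
So $\|g\|_{N^1}\le C\delta(\mathsf A+\mathsf S)$, and \eqref{E2} gives
\begin{equation}\label{SZ}
\mathsf S^2\le Cd^2+C\delta(\mathsf A+\mathsf S)^2 .
\end{equation}

Now let $W=(\varrho,n)=\pa_\alpha U$, which is pointwise comparable to $Z$. It
solves \eqref{lin} with
\[
v=\pa_\alpha u-n=O(\delta|Z|),\qquad G=-\mathsf EW,\qquad
\mathsf E:=F'(U)-F'(\tU^\Xi)=O(|w|+h).
\]
Because $\bar U$ is planar,
\[
\|W(t_0)\|_{\dot H^{-1}}=\|\pa_\alpha(U-\bar U)(t_0)\|_{\dot H^{-1}}
\le\|(U-\bar U)(t_0)\|\le Cd .
\]
Since $\varrho=\rho Z_q$, we also have $\|\varrho(t_0)\|\le Cd$ and
$\|\nabla\varrho\|_\LL\le C(\mathsf S+\delta\mathsf A)$. We claim that
\begin{equation}\label{Gb}
[G]\le C_*\e_2\mathsf A .
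\end{equation}
Given this, Lemma \ref{lem:dual} yields $\mathsf A\le C(d+\mathsf S)$, and
\eqref{SZ} finishes the proof.

To prove \eqref{Gb}, let $\|\Gamma\|_{L^\infty L^2}+\|\nabla\Gamma\|_\LL\le1$.
Suppose first that one transverse variable, say $x_2$, ranges over $\R$. We use
Ladyzhenskaya's inequality $\|f\|_{L^4}^2\le C\|f\|_{L^2}\|\nabla f\|_{L^2}$ in
the $(x_1,x_2)$ plane, and $H^1\subset L^\infty$ in $x_3$. This gives
\[
\big\||w||\Gamma|\big\|^2
\le C\|w\|_{H^1}\|\nabla w\|_{H^1}\|\Gamma\|\,\|\nabla\Gamma\| .
\]
Hence $\|(|w|+h)\Gamma\|_\LL\le C\e_2$, and \eqref{Gb} follows.

Suppose next that $\Sigma$ is compact, and let $\langle\cdot\rangle$ be the
mean over $\Sigma$. The oscillation of $\mathsf E$ over $\Sigma$ is bounded by
those of $w$ and $\Xi$. Therefore
$\|\mathsf E-\langle\mathsf E\rangle\|_{L^\infty}
\le C_*(\|\nabla w\|_{H^1}+\cX)$. Since $\langle W\rangle=0$,
\[
\int_\Omega\mathsf EW:\Gamma
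=\int_\Omega(\mathsf E-\langle\mathsf E\rangle)W:\Gamma
+\int_\Omega\langle\mathsf E\rangle W:(\Gamma-\langle\Gamma\rangle).
\]
The right side is bounded in absolute value by
$C_*\|W\|\big((\|\nabla w\|_{H^1}+\cX)\|\Gamma\|+\e_2\|\nabla\Gamma\|\big)$.
Integration in time gives \eqref{Gb}.
\end{proof}

\begin{lemma}\label{lem:dX}
We have
$\|\nabla'X\|_{L^\infty L^2\cap\LL}+\sum_i\|\nabla'\cA_i\|_\LL
+\|\nabla'w\|_\LL\le C_*d$.
\end{lemma}

\begin{proof}
We have $\nabla'w=\nabla'V+(\pa_1\bar V)^\Xi\,\nabla'\Xi$ and
$|\nabla'\omega_i|\le C\omega_i|\nabla'X|$. Differentiate the definition of
$\cA_i$, and use \eqref{dV}, \eqref{far} and $|\psi|+h\le C\e_2$. The result is
\begin{equation}\label{dA}
\nabla'\cA_i=-\lambda_i\nabla'X_i+\int_\R\omega_i\nabla'u_1\,dx_1
+O(C_*\e_2|\nabla'X|),
\end{equation}
where $\lambda_i(t,x')=\delta_i\int\omega_i^2(1+O(\delta))\,dx_1$ lies between
$c\delta_i^2$ and $C\delta_i^2$. By \eqref{X} and $\Pi X_i=X_i$, for small
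$\e_2$,
\[
\frac12\frac d{dt}\|\nabla'X\|^2
=(\gamma+1)\sum_i\int_\Sigma\nabla'\cA_i\cdot\nabla'X_i
\le-c_*\|\nabla'X\|^2+C_*\|\nabla'V\|^2 .
\]
Since $X(t_0)=0$, Lemma \ref{lem:tr} gives the bound for $\nabla'X$. The other
two bounds follow from \eqref{dA} and the formula for $\nabla'w$.
\end{proof}

\subsection{Evolution of the relative entropy}
Define
\[
\cD=\mu\|\nabla\psi\|^2+\beta\|\dv\psi\|^2,\qquad
\cG_i^S=\delta_i\int_\Omega\omega_i\psi_1^2,\qquad
\cG_i=\int_\Omega\omega_i\big((\phi-s_i\psi_1)^2+|\psi'|^2\big).
\]
Put $\cG^S=\cG^S_1+\cG^S_2$, $\cG=\cG_1+\cG_2$ and
$\mathcal Y=(\gamma+1)\sum_i\delta_i\|\Pi\cA_i\|^2$. From the definitions,
\begin{equation}\label{GS}
\|\Theta^{1/2}w\|^2\le C(\cG^S+\delta\cG),\qquad
\delta_i\|\pa_tX_i\|^2\le C\cG_i^S .
\end{equation}

\begin{lemma}\label{lem:ent}
We have
\[
\|w\|_{L^\infty L^2}^2+\int_I(\cD+\cG^S+\cG)\,dt\le C_*(d\,\cM+\e_2\cM^2).
\]
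\end{lemma}

\begin{proof}
We write $\mathcal E$ for any function of $t$ with
$\int_I|\mathcal E|\,dt\le C_*(d\,\cM+\e_2\cM^2)$. By the choice of $T_0$ and
Lemma \ref{lem:dX}, the following functions are of this kind:
\begin{gather*}
h^2\|w\|^2,\qquad h\|w\|(\|\nabla w\|+\cX),\qquad h\|\Theta^{1/2}w\|^2,\\
\|\nabla'X\|\,\|\Theta^{1/2}w\|,\qquad \|\nabla'w\|\,\|\nabla w\|,\qquad
\|\nabla'\cA_i\|^2 .
\end{gather*}

Let $\Psi(\rho)=p(\rho)/(\gamma-1)$, $\hat p=p(\hat\rho)$, and
$f(\rho|\hat\rho)=f(\rho)-f(\hat\rho)-f'(\hat\rho)(\rho-\hat\rho)$. The
equations $\cN(V)=0$ and $\cN(\hat V)=\cR$ give
\begin{align*}
\pa_t\frac{\rho|\psi|^2}2+\dv\frac{\rho|\psi|^2u}2
={}&-\psi\cdot\nabla(p-\hat p)
+\frac{\rho-\hat\rho}{\hat\rho}\psi\cdot(\nabla\hat p-\cL\hat u)
+\psi\cdot\cL\psi-\rho\psi\cdot(\psi\cdot\nabla\hat u+\cR_u),\\
\pa_t\Psi(\rho|\hat\rho)+\dv(\Psi(\rho|\hat\rho)u)
={}&-(p-\hat p)\dv\psi-p(\rho|\hat\rho)\dv\hat u
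-\frac{\rho-\hat\rho}{\hat\rho}\psi\cdot\nabla\hat p
-p'(\hat\rho)(\rho-\hat\rho)\cR_q .
\end{align*}
Let $\mathfrak e=\frac12\rho|\psi|^2+\Psi(\rho|\hat\rho)$. This time the weight
is $a=1+\kappa(y_1+y_2)$, again with $\kappa=\kappa(\gamma,\mu,\lambda)$ small
and $\delta\le\kappa^3$. Then $\frac d{dt}\int a\mathfrak e=I_1+I_2+I_3+I_4$,
where
\begin{align*}
I_1&=\int a_t\mathfrak e+\nabla a\cdot\big(\mathfrak eu+(p-\hat p)\psi\big),
\qquad I_2=\int a\,\psi\cdot\cL\psi,\\
I_3&=-\int a\Big(\rho\psi\cdot(\psi\cdot\nabla\hat u)
+p(\rho|\hat\rho)\dv\hat u
+\frac{\rho-\hat\rho}{\hat\rho}\psi\cdot\cL\hat u\Big),\\
I_4&=-\int a\big(\rho\psi\cdot\cR_u+p'(\hat\rho)(\rho-\hat\rho)\cR_q\big).
\end{align*}

\smallskip\noindent$\bullet$ \emph{Estimate of $I_1$.} Up to errors
$O((|\tV^\Xi|+\e_2)|w|^2)$, we have $\mathfrak e=\frac12|w|^2$ and
$\mathfrak eu+(p-\hat p)\psi=\phi\psi$. So \eqref{dy}, \eqref{cross},
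\eqref{far} and \eqref{GS} give
\[
I_1\le-\frac\kappa2\cG+C\kappa(\cG^S+\delta\cG)+\mathcal E .
\]

\smallskip\noindent$\bullet$ \emph{Estimate of $I_2$.} Since $a\ge1$ and
$|\nabla a|\le C\kappa\Theta^{1/2}$, integration by parts gives
\[
I_2\le-\cD+C\kappa(\cD+\cG^S+\delta\cG).
\]

\smallskip\noindent$\bullet$ \emph{Estimate of $I_3$.} Split
$\hat u=be_1+r_u^\Xi$ in the differentiated factors. Each term coming from
$r_u^\Xi$ has the form $\int aQ(\hat V,w)\,\pa_j\mathsf r$. Here $\mathsf r$ is a
component of $r_u^\Xi$ or of $\nabla(r_u^\Xi)$, so $|\mathsf r|\le Ch$, and $Q$
is smooth and vanishes to second order at $w=0$. After integration by parts,
such a term is bounded by
\[
Ch\int\Big(|w||\nabla w|+(|\nabla a|+|\nabla\hat V|)|w|^2\Big)=\mathcal E,
\]
because $|\nabla a|+|\nabla\hat V|\le C_*\Theta+Ch$. For the terms coming from
$be_1$ we use \eqref{db} and \eqref{hV}. This gives
\[
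I_3\le\int\Theta\Big(\psi_1^2+\frac{\gamma-1}2\phi^2+C\kappa|w|^2\Big)
+\mathcal E
\le\Big(\frac{\gamma+1}2+C\kappa\Big)\cG^S+C\kappa^2\cG+\mathcal E .
\]
In the last step we used
$\phi^2\le(1+\kappa)\psi_1^2+2\kappa^{-1}(\phi-s_i\psi_1)^2$ and
$\delta\le\kappa^3$.

\smallskip\noindent$\bullet$ \emph{Estimate of $I_4$.} The terms $\cR^1$ and
$\cR^2$ of Lemma \ref{lem:res} contribute $\mathcal E$. Hence, by \eqref{X} and
\eqref{GS},
\[
I_4=-\sum_i\delta_i\int\omega_i\,\pa_tX_i
\big(2\psi_1+s_i(\phi-s_i\psi_1)+O(\kappa|w|)\big)+\mathcal E
\le-2\mathcal Y+C\kappa\cG^S+C\kappa^2\cG+\mathcal E .
\]
Adding the four estimates, we obtain for small $\kappa$
\begin{equation}\label{main}
\frac d{dt}\int a\mathfrak e+(1-C\kappa)\cD+\frac\kappa4\cG+2\mathcal Y
\le\Big(\frac{\gamma+1}2+C\kappa\Big)\cG^S+\mathcal E .
\end{equation}

\smallskip\noindent$\bullet$ \emph{The Poincar\'e inequality on each line.} Fix
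$(t,x')$. Apply Lemma \ref{lem:poin} to $f_i=\chi_i\psi_1$ in the variable
$y_i$, for which $|\pa_1y_i|=\omega_i(1+O(\delta))$. By \eqref{om},
\[
(\gamma+1-C\delta)\,\delta_i\int_\R\omega_if_i^2\,dx_1
\le(\gamma+1)\delta_i\Big(\int_\R\omega_if_i\,dx_1\Big)^2
+\nu(1+C\delta)\int_\R|\pa_1f_i|^2dx_1 .
\]
Integrate over $\Sigma$ and sum over $i$. By \eqref{far}, replacing $f_i$ by
$\psi_1$ in the two integrals containing $\omega_i$ costs at most
$C_*h^2\|w\|^2$. Since $\chi_1^2+\chi_2^2\le1$ and $|\pa_1\chi_i|\le Ch$,
\[
\nu\sum_i\|\pa_1f_i\|^2\le\nu\|\pa_1\psi_1\|^2+\mathcal E
\le\cD+C\|\nabla'\psi\|\,\|\nabla\psi\|+\mathcal E=\cD+\mathcal E .
\]
Moreover $\|\cA_i\|^2\le\|\Pi\cA_i\|^2+\|\nabla'\cA_i\|^2$. Therefore
\begin{equation}\label{P}
(\gamma+1-C\delta)\,\cG^S\le\mathcal Y+(1+C\delta)\cD+\mathcal E .
\end{equation}

\smallskip\noindent$\bullet$ \emph{Conclusion.} Add $\frac34$ times \eqref{P}
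to \eqref{main}:
\[
\frac d{dt}\int a\mathfrak e+\Big(\frac14-C\kappa\Big)\cD+\frac\kappa4\cG
+\Big(\frac{\gamma+1}4-C\kappa\Big)\cG^S\le\mathcal E .
\]
Fix $\kappa$ small and integrate in time. Since $a\mathfrak e$ is comparable to
$|w|^2$ and $\|w(t_0)\|^2\le d\,\cM$, the lemma follows.
\end{proof}

\section{Proof of Proposition \ref{prop:B}}\label{sec:end}

Put $B^2=d\,\cM+\e_2\cM^2$, so that $d\le B$. Lemma \ref{lem:ent} and
\eqref{GS} give
\[
\|w\|_{L^\infty L^2}+\|\nabla\psi\|_\LL+\|\Theta^{1/2}w\|_\LL
+\|\pa_tX\|_\LL\le C_*B .
\]
By \eqref{X}, $\|\pa_tX\|\le C\|w\|$. Since $X(t_0)=0$, we have
$t^{-1}\|X\|\le\|\pa_tX\|_{L^\infty L^2}$, and Hardy's inequality gives
$\|t^{-1}X\|_\LL\le2\|\pa_tX\|_\LL$. With Lemma \ref{lem:dX} we get
\[
\|\cX\|_{L^2\cap L^\infty(I)}\le C_*B .
\]
Next apply \eqref{pert} with $V^\circ=\hat V$. By \eqref{hV},
\[
\|\mathcal Q_q\|_{H^2}+\|\mathcal Q_u\|_{H^1}
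\le C\big(\|\Theta w\|+h\|w\|+\delta\|\nabla w\|_{H^1}\big).
\]
Together with Lemma \ref{lem:res}, this gives
\[
\|\cP_Vw\|_{N^2}\le C_*B+C\delta\|w\|_{S^2}.
\]
Estimate \eqref{E1} now yields $\|w\|_{S^2}\le C_*B$. We have shown that
\[
\cM^2\le C_*(d\,\cM+\e_2\cM^2).
\]
By the choice of $\e_2$, it follows that $\cM\le C_*d$, and then
$\|\cP_Vw\|_{N^2}\le C_*d$. Every smallness condition imposed on $\delta$
involved only constants depending on $\gamma,\mu,\lambda$. So $\delta_0$ does
not depend on $\Sigma$. \qed

\appendix
\section{Proof of Lemma \ref{lem:en}}

Put $\mathsf S=\|w\|_{S^k}$ and $\mathsf N=\|g\|_{N^k}+\e\mathsf S$. Write the
system as
\[
\phi_t+u\cdot\nabla\phi+\dv\psi=g_q,\qquad
\psi_t+\nabla\phi-\cL\psi=g^\sharp,
\]
where
$g^\sharp=g_u-u\cdot\nabla\psi-(e^{(\gamma-1)q}-1)\nabla\phi+(e^{-q}-1)\cL\psi$.
The coefficients $u$, $e^{(\gamma-1)q}-1$ and $e^{-q}-1$ are $O(\e)$ in
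$W^{k',\infty}+H^{k'}$, and functions in this space are multipliers of
$H^{k-1}$. Hence
\[
\|g^\sharp\|_{L^2H^{k-1}}+\|u\cdot\nabla\phi\|_{L^2H^{k-1}}\le C\mathsf N .
\]
The computations below are justified by mollification and Friedrichs'
commutator lemma, since $u\in L^2(I;W^{1,\infty})$.

For a multi-index $\alpha$ with $1\le|\alpha|\le k$, apply $\pa^\alpha$ and test
with $\pa^\alpha w$. The terms $\dv\psi$ and $\nabla\phi$ cancel. We move one
derivative from $g^\sharp$ to $\psi$. Integration by parts and Leibniz' rule
give
\[
\Big|\int\pa^\alpha(u\cdot\nabla\phi)\,\pa^\alpha\phi\Big|
\le C\big(\|u^a\|_{W^{k',\infty}}+\|\nabla u^b\|_{H^{k'}}\big)
\|\nabla\phi\|_{H^{k-1}}^2,
\]
and the time integral of the right side is at most $C\e\mathsf S^2$. Thus
\begin{equation}\label{A1}
\|\nabla w\|_{L^\infty H^{k-1}}^2+\|\nabla^2\psi\|_{L^2H^{k-1}}^2
\le C\big(\|w(t_0)\|_{H^k}^2+\mathsf N\mathsf S\big).
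\end{equation}
For $|\alpha|\le k-1$,
\begin{align*}
\frac d{dt}\int\pa^\alpha\psi\cdot\nabla\pa^\alpha\phi
+\|\nabla\pa^\alpha\phi\|^2
={}&\int\pa^\alpha(\cL\psi+g^\sharp)\cdot\nabla\pa^\alpha\phi\\
&+\int\pa^\alpha\dv\psi\ \pa^\alpha(\dv\psi+u\cdot\nabla\phi-g_q).
\end{align*}
Therefore
\begin{equation}\label{A2}
\|\nabla\phi\|_{L^2H^{k-1}}^2
\le C\big(\|w\|_{L^\infty H^k}^2+\|\nabla\psi\|_{L^2H^k}^2+\mathsf N^2\big).
\end{equation}
For small $\e$, \eqref{A1}, \eqref{A2} and Young's inequality give \eqref{E1}.
Finally, testing the undifferentiated system with $w$ gives
\[
\|w\|_{L^\infty L^2}^2+\|\nabla\psi\|_\LL^2
\le C\big(\|w(t_0)\|^2+\mathsf N\|w\|_\LL\big).
\]
Inserting this into \eqref{E1} and using Young's inequality proves \eqref{E2}.
\qed

\end{document}
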